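\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\del}{\partial}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fE}{\mathfrak{E}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bfseries A short existence proof for strain gradient\\[2mm]
visco-plasticity with dislocation densities}\\[5mm]
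Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.86\textwidth}\small
{\bfseries Abstract:} R\"oger and Schweizer proved two existence theorems for
a visco-plastic model with convex energies, one with the full gradient of the
plastic strain in the energy and one with only its curl. We obtain both from
one short argument. Balance of forces and back-stress relation are treated as
a single subdifferential inclusion, a time-stepping scheme with delayed load
satisfies the energy inequality exactly, and the limit is identified with one
orthogonal projection. The proof works on every bounded Lipschitz domain and
also yields the displacement.\\[2mm]
{\bfseries Key-words:} visco-plasticity, strain gradient plasticity, convex
duality, compensated compactness\\[2mm]
{\bfseries MSC:} 74C10, 49J45
\end{minipage}
\end{center}

\section{Introduction}

This note concerns the slow deformation of a visco-plastic body that stores
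energy in dislocations. The dislocation density is the curl of the plastic
strain $p$. Stored energy and dissipation potential are convex, and neither
has to be quadratic. Existence of weak solutions in this generality is due to
R\"oger and Schweizer \cite{RS}. Our purpose is to give a simpler proof of
their result.

\subsection{Model and main results}

The unknowns are the displacement $u$, the plastic strain $p$, and the
back-stress $\Sigma$. In the basic example the stored energy is
\[
 \cW(u,p)=\int_\Omega Q(\sym(\nabla u-p))+|\curl p|^2+\delta|\nabla p|^r\,,
 \qquad \delta\ge0\,.
\]
For a load $f$ and a dissipation potential $\cR$, the evolution is governed by
\begin{equation}\label{eq:system}
 f\in\del_u\cW(u,p)\,,\qquad -\Sigma\in\del_p\cW(u,p)\,,\qquad
 \del_tp\in\del\cR^*(\Sigma)\,.
\end{equation}
These are the balance of forces, the back-stress relation, and the flow rule.
In the weak formulation, an energy inequality takes the place of the flow
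rule.

\paragraph{Main results.}
Theorem \ref{thm:main} provides weak solutions for $\delta>0$, where general
convex terms may be added to the energy, and for $\delta=0$. These are the two
main results of \cite{RS}, Theorems 2.5 and 2.6 there. For $\delta=0$ we do
not need the assumptions of \cite{RS} that $\Omega$ is simply connected with a
connected boundary of class $C^{1,1}$. We also obtain the displacement without
assuming that the elastic problem is uniquely solvable.

One hypothesis has to be made explicit: the initial datum must have finite
energy. This is used in the proofs of \cite{RS}, although the statements there
ask only for $p_0\in L^2$. No case is lost, since without it a weak solution
cannot exist (Proposition \ref{prop:necessary}).

\subsection{Discussion and comparison with the literature}

\paragraph{On the plasticity model.}
The model goes back to Menzel and Steinmann \cite{MS}. Existence results with
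quadratic energies, for this and closely related systems, can be found in
\cite{NCA,NN,KNNC}. Abstract theorems on doubly nonlinear equations such as
\cite{CV,MRS} allow non-quadratic energies but rely on compactness. For
$\delta=0$ that is not available, since $\curl p$ does not control gradient
fields. A recent approach without time steps \cite{PRS} is aimed at non-convex
energies and needs a relaxation in spaces of measures and a minimax argument.
For the theorems considered here we know of no earlier proof besides the one
in \cite{RS}.

\paragraph{Methods of proof and relation to earlier work.}
In \cite{RS} the displacement is eliminated by minimization. This requires a
study of the resulting marginal energy, and the displacement must be
reconstructed in the limit. For $\delta=0$ the limit uses a time-dependent
div-curl lemma, obtained by mollification, and recovery sequences built from a
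Helmholtz decomposition with mixed boundary conditions. Three observations
make these steps unnecessary.
\begin{enumerate}
\item Each time step yields the joint inclusion $(f,-\Sigma)\in\del\cW(u,p)$.
 This is one scalar Fenchel equality for a functional that does not depend on
 time. Its limit identifies $u$ and $\Sigma$ together, so nothing has to be
 reconstructed.
\item If the load is taken at the left end of each time interval, the discrete
 solution satisfies the time-continuous energy inequality exactly. Step
 functions are the only interpolants needed.
\item The only pairing of two weakly convergent sequences is
 $\la\Sigma,p\ra$. For $\delta=0$, the load prescribes the gradient part of
 $\Sigma$, and the energy makes the complementary part of $p$ compact. For
 $\delta>0$ the same argument applies with the trivial splitting.
\end{enumerate}

The contribution is this arrangement; the individual tools are known. From
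\cite{RS} we take the solution concept, the incremental minimization, and the
idea of playing $\curl p$ against $\nabla\cdot\Sigma$. Item (i) of Lemma
\ref{lem:P} is essentially their Lemma 4.2. Writing an inclusion as a Fenchel
equality in order to take limits is a classical device, see \cite{St} for
doubly nonlinear equations. The orthogonal splitting in 3.\ is the Hilbert
space proof of the div-curl lemma of Murat and Tartar, as in \cite{Pa,Wa}.
Item (ii) of Lemma \ref{lem:P} is the Maxwell compactness property of Weck and
Weber \cite{Weck,Weber}. We include a proof, which follows the usual
construction of regular decompositions \cite{Hi,PZ}.

\medskip
Section \ref{sec:model} contains the assumptions and the theorem. In Section
\ref{sec:stab} we show that the joint inclusion is stable under weak
convergence, and in Section \ref{sec:scheme} we apply this to the discrete
solutions. The appendix contains two remarks on the solution concept; they
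play no role in the construction.

\section{Model equations and assumptions}\label{sec:model}

We fix a bounded Lipschitz domain $\Omega\subset\R^3$, a non-empty relatively
open set $\Gamma_D\subset\del\Omega$, and numbers $T>0$, $\delta\ge0$,
$r>\frac65$.

\paragraph{Function spaces and energies.}
The curl of a matrix field is taken row by row. The space $H_0(\Omega,\curl)$
is the closure of the test functions in the norm
$\|p\|_{L^2}+\|\curl p\|_{L^2}$. We set
\begin{gather*}
 V:=\{u\in H^1(\Omega;\R^3)\,:\,u|_{\Gamma_D}=0\}\,,\qquad
 Y:=L^2(\Omega;\R^{3\times3})\,,\\
 X:=\begin{cases}
  H_0(\Omega,\curl)\cap W^{1,r}(\Omega;\R^{3\times3})&\text{if }\delta>0\,,\\
  H_0(\Omega,\curl)&\text{if }\delta=0\,.
 \end{cases}
\end{gather*}
All three spaces are reflexive and separable. We write $\|\cdot\|$ for the
norm of $Y$, and $\la\cdot,\cdot\ra$ both for its scalar product and for the
pairing of $V^*$ with $V$. For $u\in V$ and $p,v\in Y$ let
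\begin{align*}
 \cW_e(u,p)&:=\int_\Omega Q(\sym(\nabla u-p))+H_e(\sym\nabla u)\,,\\
 \cW_p(p)&:=\int_\Omega H_p(p)+|\curl p|^2+\delta|\nabla p|^r
   \quad\text{if }p\in X\,,\qquad \cW_p(p):=\infty\quad\text{otherwise}\,,\\
 \cW(u,p)&:=\cW_e(u,p)+\cW_p(p)\,,\qquad\quad \cR(v):=\int_\Omega R(v)\,.
\end{align*}

\begin{assumption}[Energies and load]\label{ass}
The functions $Q$ (on symmetric matrices) and $R$ (on $\R^{3\times3}$) are
convex and lie between $c|\cdot|^2$ and $C|\cdot|^2$ for some $0<c<C$. The
functions $H_e$ and $H_p$ take values in $[0,\infty]$ and are proper, convex,
and lower semicontinuous, with $H_e(0)<\infty$. If $\delta=0$, then
$H_e\equiv0$ and $H_p\equiv0$. The load satisfies $f\in H^1(0,T;V^*)$.
\end{assumption}

Assumption \ref{ass} is in force throughout, and the constant $C$ may change
from line to line. The functional $\cR$ and its convex conjugate $\cR^*$ are
non-negative and continuous on $Y$. The growth conditions and the inequalities
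of Korn and Poincar\'e give
\begin{align}
 \|v\|^2&\le C\,\cR(v)\,,\qquad \|\Sigma\|^2\le C\,\cR^*(\Sigma)\,,\label{eq:coR}\\
 \|u\|_V^2&\le C\big(\cW_e(u,p)+\|p\|^2\big)\,,\label{eq:coU}\\
 \|p\|_X&\le C\big(1+\cW_p(p)+\|p\|\big)\,.\label{eq:coP}
\end{align}
The functionals $\cW_e$, $\cW_p$, $\cW$ are convex. They are lower
semicontinuous on $V\times Y$ by Fatou's lemma and, for the derivatives of
$p$, by \eqref{eq:coP} and weak compactness in $X$.

Besides the basic theory of Sobolev spaces on Lipschitz sets, we use three
facts about a proper, convex, lower semicontinuous functional $F$ on a Hilbert
space \cite[Chapter I]{ET}. It is weakly lower semicontinuous. It satisfies
Fenchel's inequality $F(x)+F^*(\xi)\ge\la\xi,x\ra$, with equality if and only
if $\xi\in\del F(x)$. The sum rule $\del(F+G)=\del F+\del G$ holds when $G$ is
convex, finite, and continuous.

\paragraph{Weak formulation.}
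For $p\in Y$ and $g\in V^*$ let
\[
 \cE(p;g):=\inf_{\varphi\in V}\big\{\cW(\varphi,p)-\la g,\varphi\ra\big\}\,,
\]
and let $\fE(p,g)$ be the set of minimizers of
$\cW_e(\cdot,p)-\la g,\cdot\ra$ in $V$. This set is non-empty by
\eqref{eq:coU} and the direct method. The conjugate $\cE^*$ is formed with
respect to $p$. The following is Definition 2.3 of \cite{RS}.

\begin{definition}[Weak solution]\label{def}
A pair $(p,\Sigma)$ is a weak solution of \eqref{eq:system} with initial datum
$p_0\in Y$ if it has the following properties.
\begin{enumerate}
\item[\rm(R)] $p\in H^1(0,T;Y)\cap L^2(0,T;H_0(\Omega,\curl))$, $p(0)=p_0$,
 and $\Sigma\in L^2(0,T;Y)$. If $\delta>0$, then also
 $p\in L^\infty(0,T;W^{1,r})$.
\item[\rm(F)] $\cE(p;f)+\cE^*(-\Sigma;f)=-\la\Sigma,p\ra$ almost everywhere
 in $(0,T)$.
\item[\rm(E)] For almost every $t\in(0,T)$,
 \[
  \cE(p(t);f(t))+\int_0^t\big\{\cR(\del_tp)+\cR^*(\Sigma)\big\}
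  \le\cE(p_0;f(0))-\int_0^t\inf_{\tilde u\in\fE(p,f)}\la\del_tf,\tilde u\ra\,.
 \]
\end{enumerate}
\end{definition}

\paragraph{Main result.}
We prove a slightly stronger statement that includes the displacement. Here
$\del\cW\subset V^*\times Y$ is the subdifferential with respect to the pair
$(u,p)$.

\begin{theorem}[Existence for $\delta\ge0$]\label{thm:main}
Let Assumption \ref{ass} hold and let $\cW_p(p_0)<\infty$. Then there are
$u\in L^\infty(0,T;V)$, $p\in H^1(0,T;Y)\cap L^\infty(0,T;X)$ with $p(0)=p_0$,
and $\Sigma\in L^2(0,T;Y)$ such that
\begin{equation}\label{eq:incl}
 (f,-\Sigma)\in\del\cW(u,p)\qquad\text{almost everywhere in }(0,T)
\end{equation}
and, for every $t\in(0,T]$,
\begin{equation}\label{eq:energy}
 \cE(p(t);f(t))+\int_0^t\big\{\cR(\del_tp)+\cR^*(\Sigma)\big\}
 \le\cE(p_0;f(0))-\int_0^t\la\del_tf,u\ra\,.
\end{equation}
The pair $(p,\Sigma)$ is a weak solution in the sense of Definition \ref{def}.
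\end{theorem}

For $\delta>0$, Section 4 of \cite{RS} uses the boundary condition
$p\in W^{1,r}_0$. Our proof is unchanged if $W^{1,r}$ is replaced by
$W^{1,r}_0$ in the definition of $X$.

\section{Stability of the joint inclusion}\label{sec:stab}

Let $Z:=\{0\}$ if $\delta>0$, and $Z:=H^1_0(\Omega;\R^3)\subset V$ if
$\delta=0$. By Poincar\'e's inequality, $\nabla Z$ is a closed subspace of
$Y$. We denote the orthogonal projection onto it by $P$.

\begin{lemma}[The projection]\label{lem:P}\leavevmode
\begin{enumerate}
\item[\rm(i)] If $(g,-\Sigma)\in\del\cW(u,p)$, then
 $\la\Sigma,\nabla\psi\ra=\la g,\psi\ra$ for all $\psi\in Z$.
\item[\rm(ii)] The operator $I-P:X\to Y$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta>0$, Item (i) is trivial and Item (ii) is Rellich's theorem, since
$r>\frac65$. Let $\delta=0$.

\emph{Item (i).} For $\psi\in Z$ we have $\nabla\psi\in X$ and
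$\cW(u\pm\psi,p\pm\nabla\psi)=\cW(u,p)$. The subgradient inequality therefore
gives $0\ge\pm\big(\la g,\psi\ra-\la\Sigma,\nabla\psi\ra\big)$.

\emph{Item (ii).} The rows can be treated separately, so let $q$ be a vector
field of class $H_0(\Omega,\curl)$. We extend $q$ by zero to an open cube
$B\supset\overline\Omega$ and expand it in a Fourier series,
$q=\sum_\xi q_\xi e^{i\xi\cdot x}$. Since $q$ is a limit of test functions,
the zero extension of $\curl q$ has the coefficients $i\xi\times q_\xi$. Put
\[
 \phi:=\sum_{\xi\ne0}\frac{\xi\cdot q_\xi}{i|\xi|^2}\,e^{i\xi\cdot x}\,,
 \qquad w:=q-\nabla\phi\,.
\]
Then $|w_\xi|\le|q_\xi|$ and $|\xi||w_\xi|=|\xi\times q_\xi|$, hence
$\|\phi\|_{H^1(B)}+\|w\|_{H^1(B)}\le C\|q\|_X$. On the Lipschitz set
$U:=B\setminus\overline\Omega$ we have $\nabla\phi=-w$, so that also
$\|\phi\|_{H^2(U)}\le C\|q\|_X$. By Rellich's theorem, the linear maps
$q\mapsto w\in L^2(B)$ and $q\mapsto\phi|_U\in H^1(U)$ are compact.

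Let $\tilde\phi$ be the image of $\phi|_U$ under a bounded linear extension
operator $H^1(U)\to H^1(B)$. The function $\phi-\tilde\phi\in H^1(B)$ vanishes
on $U$, so its restriction to $\Omega$ lies in $H^1_0(\Omega)$. Consequently
$(I-P)q=(I-P)(w+\nabla\tilde\phi)$, and the right-hand side depends compactly
on $q$.
\end{proof}

\begin{proposition}[Stability]\label{prop:stab}
Suppose that $(f^N,-\Sigma^N)\in\del\cW(u^N,p^N)$ almost everywhere in
$(0,T)$, that $(p^N)_N$ is bounded in $L^\infty(0,T;X)$, and that
\begin{align*}
 f^N&\to f\ \text{ in }L^2(0,T;V^*)\,,&
 u^N&\weakto u\ \text{ in }L^2(0,T;V)\,,\\
 \Sigma^N&\weakto\Sigma\ \text{ in }L^2(0,T;Y)\,,&
 p^N(t)&\weakto p(t)\ \text{ in }Y\text{ for almost every }t\,.
\end{align*}
Then \eqref{eq:incl} holds.
\end{proposition}

\begin{proof}
We integrate Fenchel's equality over $(0,T)$ and split the product
$\la\Sigma^N,p^N\ra$ with $P$:
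\begin{equation}\label{eq:fenchel}
\begin{split}
 &\int_0^T\big\{\cW(u^N,p^N)+\cW^*(f^N,-\Sigma^N)\big\}\\
 &\qquad=\int_0^T\big\{\la f^N,u^N\ra-\la P\Sigma^N,p^N\ra
   -\la\Sigma^N,(I-P)p^N\ra\big\}\,.
\end{split}
\end{equation}
Each product on the right has a strongly convergent factor. Indeed, Lemma
\ref{lem:P}(i) and Poincar\'e's inequality give
$\|P(\Sigma^N-\Sigma^M)\|\le C\|f^N-f^M\|_{V^*}$ almost everywhere, so
$P\Sigma^N\to P\Sigma$ in $L^2(0,T;Y)$. Lemma \ref{lem:P}(ii) gives
$(I-P)p^N(t)\to(I-P)p(t)$ in $Y$ for almost every $t$. By dominated
convergence, $(I-P)p^N\to(I-P)p$ and $p^N\weakto p$ in $L^2(0,T;Y)$.

The left-hand side of \eqref{eq:fenchel} is a convex functional of
$(u^N,p^N,f^N,\Sigma^N)$. Since $\cW$ and $\cW^*$ have continuous affine
minorants, Fatou's lemma shows that it is lower semicontinuous in $L^2$, and
hence weakly so. In the limit we obtain
\[
 \int_0^T\big\{\cW(u,p)+\cW^*(f,-\Sigma)-\la f,u\ra+\la\Sigma,p\ra\big\}\le0\,.
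\]
The integrand is non-negative by Fenchel's inequality. It therefore vanishes
almost everywhere, which is \eqref{eq:incl}.
\end{proof}

\section{The time-stepping scheme}\label{sec:scheme}

\subsection{Discrete solutions and estimates}

Let $\tau:=T/N$ and $t_k:=k\tau$, and fix $u_0\in\fE(p_0,f(0))$. For
$k=1,\dots,N$ let $(u_k,p_k)\in V\times Y$ be a minimizer of
\[
 (u,p)\mapsto\cW(u,p)-\la f(t_{k-1}),u\ra
 +\tau\cR\Big(\frac{p-p_{k-1}}{\tau}\Big)\,.
\]
A minimizer exists because this functional is convex, lower semicontinuous,
finite at $(0,p_0)$, and coercive by \eqref{eq:coR} and \eqref{eq:coU}. Put
$v_k:=(p_k-p_{k-1})/\tau$. The sum rule provides $\Sigma_k\in Y$ with
\begin{equation}\label{eq:EL}
 (f(t_{k-1}),-\Sigma_k)\in\del\cW(u_k,p_k)\,,\qquad\Sigma_k\in\del\cR(v_k)\,.
\end{equation}
We define step functions on $(0,T]$ by
\[
 (u^N,p^N,v^N,\Sigma^N,f^N)(t):=(u_k,p_k,v_k,\Sigma_k,f(t_{k-1}))
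 \qquad\text{for }t\in(t_{k-1},t_k]\,,
\]
and abbreviate
\[
 e^N:=\cW(u^N,p^N)-\la f,u^N\ra\,,\qquad D^N:=\cR(v^N)+\cR^*(\Sigma^N)\ge0\,.
\]
Note that $e^N$ contains the true load $f$. We also set
$e^N(0):=\cW(u_0,p_0)-\la f(0),u_0\ra=\cE(p_0;f(0))$, which is finite.

\begin{lemma}[Energy inequality and bounds]\label{lem:est}
For every $t\in(0,T]$,
\begin{equation}\label{eq:disc}
 e^N(t)+\int_0^tD^N\le\cE(p_0;f(0))-\int_0^t\la\del_tf,u^N\ra\,.
\end{equation}
Moreover, with $C$ independent of $N$,
\begin{equation}\label{eq:bounds}
 \sup_{0<t\le T}\big(\|u^N(t)\|_V+\|p^N(t)\|_X\big)
 +\int_0^T\big\{\|v^N\|^2+\|\Sigma^N\|^2\big\}\le C\,.
\end{equation}
\end{lemma}

\begin{proof}
We test the first inclusion in \eqref{eq:EL} with $(u_{k-1},p_{k-1})$. By the
second, $\la\Sigma_k,p_k-p_{k-1}\ra=\tau D^N(t_k)$. This gives
\[
 \cW(u_k,p_k)-\la f(t_{k-1}),u_k\ra+\tau D^N(t_k)
 \le\cW(u_{k-1},p_{k-1})-\la f(t_{k-1}),u_{k-1}\ra=e^N(t_{k-1})\,.
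\]
For $t\in(t_{k-1},t_k]$ we subtract $\la f(t)-f(t_{k-1}),u_k\ra$ and use
$D^N\ge0$ to find
\[
 e^N(t)+\int_{t_{k-1}}^tD^N
 \le e^N(t_{k-1})-\int_{t_{k-1}}^t\la\del_tf,u^N\ra\,.
\]
Adding these inequalities over the time intervals yields \eqref{eq:disc}.

Let $A:=\sup_t\cW(u^N(t),p^N(t))+\int_0^TD^N$, a finite number. By
\eqref{eq:coR},
\[
 \sup_t\|p^N(t)\|\le\|p_0\|+\int_0^T\|v^N\|\le C(1+\sqrt A)\,,
\]
and then $\sup_t\|u^N(t)\|_V\le C(1+\sqrt A)$ by \eqref{eq:coU}. As
$f\in H^1(0,T;V^*)$, inequality \eqref{eq:disc} gives
$A\le C(1+\sup_t\|u^N(t)\|_V)\le C(1+\sqrt A)$. Thus $A\le C$, and
\eqref{eq:bounds} follows from \eqref{eq:coR}--\eqref{eq:coP}.
\end{proof}

\subsection{Passage to continuous time}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: The limit and the inclusion.} By \eqref{eq:bounds}, along a
subsequence,
\[
 (u^N,v^N,\Sigma^N)\weakto(u,v,\Sigma)\quad\text{in }L^2(0,T;V\times Y\times Y)\,.
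\]
We define $p(t):=p_0+\int_0^tv$. Then $p\in H^1(0,T;Y)$, $p(0)=p_0$, and
$\del_tp=v$. For $t\in(t_{k-1},t_k]$ we have
\[
 \Big\|p^N(t)-p_0-\int_0^tv^N\Big\|=\Big\|\int_t^{t_k}v^N\Big\|\le C\sqrt\tau\,,
\]
so $p^N(t)\weakto p(t)$ in $Y$ for every $t\in(0,T]$. The bounds
\eqref{eq:bounds} pass to the limit and give $u\in L^\infty(0,T;V)$ and
$p\in L^\infty(0,T;X)$. Since $f$ is continuous on $[0,T]$, the loads $f^N$
converge to $f$ uniformly in $V^*$. Proposition \ref{prop:stab} now turns
\eqref{eq:EL} into \eqref{eq:incl}.

\smallskip
\emph{Step 2: The energy inequality.} Fix $t\in(0,T]$. Choose a subsequence
that realizes $\liminf_Ne^N(t)$ and along which $u^N(t)$ has a weak limit
$\varphi\in V$. Then
\[
 \cE(p(t);f(t))\le\cW(\varphi,p(t))-\la f(t),\varphi\ra\le\liminf_Ne^N(t)\,.
\]
The term $\int_0^tD^N$ in \eqref{eq:disc} is weakly lower semicontinuous in
$(v^N,\Sigma^N)$, and the right-hand side of \eqref{eq:disc} converges. This
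proves \eqref{eq:energy}.

\smallskip
\emph{Step 3: The weak formulation.} Property (R) was shown in Step 1. At
almost every time, \eqref{eq:incl} states that $\cW(u,p)$ is finite and
\[
 \cW(u,p)-\la f,u\ra+\la\Sigma,p\ra
 \le\cW(\varphi,q)-\la f,\varphi\ra+\la\Sigma,q\ra
 \qquad\text{for all }(\varphi,q)\in V\times Y\,.
\]
Taking the infimum over $\varphi$ gives
$\cE(p;f)+\la\Sigma,p\ra\le\cE(q;f)+\la\Sigma,q\ra$ for all $q$, which is (F).
Taking $q=p$ gives $u\in\fE(p,f)$, so \eqref{eq:energy} implies (E).
\end{proof}

\appendix

\section{Two remarks on the solution concept}

Comparison with $\varphi=0$ and \eqref{eq:coU} show that
\begin{equation}\label{eq:minbound}
 \|\tilde u\|_V\le C\big(1+\|p\|+\|g\|_{V^*}\big)
 \qquad\text{for all }\tilde u\in\fE(p,g)\,.
\end{equation}

\begin{lemma}[The integrand in (E)]
For $p\in H^1(0,T;Y)$, the last integrand in {\rm(E)} is integrable over
$(0,T)$.
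\end{lemma}

\begin{proof}
By \eqref{eq:minbound}, its modulus is at most $C\|\del_tf\|_{V^*}$. For
measurability it suffices to show that
$m(p,g,h):=\inf_{\tilde u\in\fE(p,g)}\la h,\tilde u\ra$ is lower
semicontinuous on $Y\times V^*\times V^*$. Let $(p_n,g_n,h_n)\to(p,g,h)$, and
choose $u_n\in\fE(p_n,g_n)$ with $\la h_n,u_n\ra\le m(p_n,g_n,h_n)+\frac1n$.
By \eqref{eq:minbound}, every subsequence of $(u_n)_n$ has a weak cluster
point $u$. Since $\cW_e$ is weakly lower semicontinuous and
$\cW_e(\varphi,p_n)\to\cW_e(\varphi,p)$ for each $\varphi\in V$, we have
$u\in\fE(p,g)$. Hence $m(p,g,h)\le\liminf_nm(p_n,g_n,h_n)$.
\end{proof}

\begin{proposition}[Finite initial energy is necessary]\label{prop:necessary}
If $(p,\Sigma)$ satisfies {\rm(R)} and {\rm(F)}, then $\cW_p(p_0)<\infty$.
\end{proposition}

\begin{proof}
Let $G$ be the set of times at which (F) holds. On $G$, the energy
$e:=\cE(p;f)$ is finite. By \eqref{eq:minbound}, the sets $\fE(p(t),f(t))$ lie
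in a ball of some radius $M$. For $s,t\in G$ we use (F) at time $s$, and then
an element of $\fE(p(t),f(t))$ as a competitor:
\begin{align*}
 e(s)&\le\cE(p(t);f(s))+\|\Sigma(s)\|\,\|p(t)-p(s)\|\\
 &\le e(t)+M\|f(t)-f(s)\|_{V^*}+\|\Sigma(s)\|\,\|p(t)-p(s)\|\,.
\end{align*}
In each interval $I_j:=(2^{-j-1}T,2^{-j}T)$ choose $s_j\in G$ with
$|I_j|\,\|\Sigma(s_j)\|^2\le\int_{I_j}\|\Sigma\|^2$. Since
$s_j-s_{j+1}\le3|I_{j+1}|$, Young's inequality gives
\[
 e(s_{j+1})\le e(s_j)
 +\int_{s_{j+1}}^{s_j}\Big\{M\|\del_tf\|_{V^*}+\tfrac12\|\del_tp\|^2\Big\}
 +\tfrac32\int_{I_{j+1}}\|\Sigma\|^2\,.
\]
The increments are summable, so $e(s_j)$ is bounded above. The same is then
true of $\cW_p(p(s_j))\le e(s_j)+M\|f(s_j)\|_{V^*}$. As $p(s_j)\to p_0$ in
$Y$, lower semicontinuity gives $\cW_p(p_0)<\infty$.
\end{proof}

\end{document}
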